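\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\rr}{\mathfrak r_K}
\newcommand{\ee}{\mathfrak e_K}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\utin}{u_{t,\rm in}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\bf Finite-regularity well-posedness of the hyperbolic Prandtl system without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
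\noindent
We study the quasi-linear hyperbolic Prandtl system, which describes a boundary layer under Cattaneo's law. The available existence theory requires Gevrey and analytic data. We prove local well-posedness for smooth data, with Lipschitz dependence on finitely many derivatives and without Oleinik's monotonicity condition. The velocity profile may have any number of non-degenerate extrema, provided that the velocity does not vanish at them and that they move towards the wall relative to the fluid. For the classical Prandtl equations, one such extremum already causes ill-posedness in Sobolev spaces. The direction of motion is decisive: around a shear flow with an extremum moving away from the wall, the linearised system admits no estimate with a finite loss of derivatives.
\end{abstract}

\section{Introduction}

This paper develops a well-posedness theory in finite regularity for the nonlinear hyperbolic Prandtl system on a half-plane:
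\begin{equation}\label{HP}
\left\{
\begin{alignedat}{2}
&(\partial_t+1)\big(\partial_tu+u\partial_xu+v\partial_yu\big)-\partial_y^2u=0,\qquad &&(0,T)\times\T\times(0,\infty),\\
&\partial_xu+\partial_yv=0, &&(0,T)\times\T\times(0,\infty),\\
&(u,\partial_tu)|_{t=0}=(\uin,\utin), &&\T\times(0,\infty),\\
&(u,v)|_{y=0}=0,\quad \lim_{y\to\infty}u=U_\infty, &&(0,T)\times\T.
\end{alignedat}\right.
\end{equation}
The outer velocity $U_\infty$ is a real constant. The only unknown is the tangential velocity $u$, since $v=-\int_0^y\partial_xu$. Throughout the paper we write
\[
\omega=\partial_yu,\qquad D=\partial_t+u\partial_x+v\partial_y
\]
for the vorticity and the material derivative. The term $v\omega$ costs one derivative in $x$, and this is why boundary-layer equations are usually solved either for monotone data or in Gevrey classes. We show that \eqref{HP} can be solved for a large class of data that are neither monotone nor Gevrey. The statements are in Section~\ref{sec:statement}, after some background.

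\subsection{The Prandtl equations and the barrier of monotonicity}

The classical Prandtl equation is $Du=\partial_y^2u$. When $\omega>0$ it is locally well-posed in finite regularity. This goes back to Oleinik \cite{OS}, and energy proofs were given by Alexandre, Wang, Xu and Yang \cite{AWXY} and by Masmoudi and Wong \cite{MW}. Zhu and Wang \cite{ZW} recently treated non-decreasing profiles with a degenerate critical point.

Profiles with an extremum behave differently. G\'erard-Varet and Dormy \cite{GD} showed that, around a shear flow with a non-degenerate critical point, perturbations of frequency $k$ grow at the rate $|k|^{1/2}$. This rules out linear well-posedness in Sobolev spaces, and also Lipschitz well-posedness of the nonlinear problem \cite{GN,GuN}; see \cite{DK} for Gevrey spaces. Accordingly, the existence results for such profiles require analytic regularity \cite{SC,KMVW} or Gevrey regularity \cite{GM}, up to the class $2$ reached by Dietert and G\'erard-Varet \cite{DG}.

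\subsection{Cattaneo's law in the boundary layer}

System \eqref{HP} is obtained by writing $Du=\partial_y\sigma$ and replacing Newton's law $\sigma=\partial_yu$ with the relaxation law $\partial_t\sigma+\sigma=\partial_yu$, as in \cite{CM}. Semilinear simplifications, in which $\partial_t(u\partial_xu+v\partial_yu)$ is dropped, were solved in Gevrey class $2$ \cite{LX,PZ}.

De Anna, Kortum and Scrobogna \cite{DKS1} found that keeping this term has a stabilising effect. They established Gevrey-class-$3$ estimates for the linearisation around a stationary shear flow on a strip, and they pointed out the obstacles to a nonlinear theory. In \cite{DKS2} they proved linear ill-posedness in Sobolev spaces when the shear flow has a non-degenerate critical point \emph{at which it vanishes}. For the full system \eqref{HP}, Li, Yang and Zhang \cite{LYZ} proved local well-posedness for data that are Gevrey class $3/2$ in $x$ and analytic in $y$. We know of no result for \eqref{HP} in finite regularity, even for monotone data.

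\subsection{Preliminaries and statement of the main results}\label{sec:statement}

\begin{definition}
For a compact interval $J$, let $\X(J)$ be the space of smooth real functions $w$ on $J\times\T\times[0,\infty)$ for which all the norms
\[
\|w\|_s=\max_{|\alpha|\le s}\ \sup\ e^{y}|\partial^\alpha w|,\qquad s\in\mathbb N,
\]
are finite. Let $\X$ be the analogous space of functions of $(x,y)$. Data $(\uin,\utin)\in(U_\infty+\X)\times\X$ are \emph{compatible} if all the functions $\partial_t^ju|_{t=0}$, $j\geq0$, computed recursively from the equation, vanish at $y=0$.
\end{definition}

\begin{assumption}\label{ass}
There is $c>0$ such that $|\partial_y\uin|\ge ce^{-y}$ for $y\le c$ and for $y\ge1/c$. At every point where $\partial_y\uin=0$, one has $\uin\neq0$ and
\begin{equation}\label{sink}
\partial_y^2\uin\,\big(\partial_y\utin+\uin\,\partial_x\partial_y\uin+v_{\rm in}\,\partial_y^2\uin\big)>0,
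\qquad v_{\rm in}=-\int_0^y\partial_x\uin .
\end{equation}
\end{assumption}

Condition \eqref{sink} says that $\omega_y\,D\omega>0$ on $\{\omega=0\}$ at $t=0$. This set is then a union of curves $y=y_i(t,x)$, and \eqref{sink} is equivalent to $\partial_ty_i+u\partial_xy_i<v$. We say that the critical curves \emph{sink} relative to the fluid.

\begin{theorem}\label{thm:main}
Let $(\uin,\utin)$ be compatible data satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] For some $T>0$, System \eqref{HP} has a unique solution $u\in U_\infty+\X([0,T])$.
\item[(ii)] For every $j\in\mathbb N$ there are $m\in\mathbb N$ and $T_j,\eta_j,C>0$ with the following property. All compatible data within distance $\eta_j$ of $(\uin,\utin)$ in the norm $\|\cdot\|_m$ generate solutions on $[0,T_j]$, and any two of these solutions satisfy
\begin{equation}\label{lip}
\|u'-u''\|_j\le C\big(\|\uin'-\uin''\|_m+\|\utin'-\utin''\|_m\big).
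\end{equation}
\end{enumerate}
\end{theorem}

Some comments are useful here. The data need not be small or close to a shear flow, and the flow may reverse. Monotone data with $|\partial_y\uin|\ge ce^{-y}$ are included, since the second part of Assumption~\ref{ass} is then empty.

Non-monotone examples are easy to write down. Let $\uin(y)$ equal $y$ near $0$ and $1+e^{-y}$ near infinity, with a single critical point, a non-degenerate maximum at $y_0$. Let $\utin(y)$ have compact support in $(0,\infty)$ and satisfy $\utin'(y_0)<0$. Assumption~\ref{ass} is an open condition, and perturbations supported away from the wall preserve compatibility.

By \eqref{lip}, the solution map extends by continuity to data of finite smoothness. For instance, every small perturbation in $H^{m+2}$, supported in a fixed compact subset of $\T\times(0,\infty)$, generates a solution of class $C^j$.

The second result shows that the sign in \eqref{sink} cannot be reversed. The linearisation of \eqref{HP} at $u$ is the operator
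\begin{equation}\label{Lu}
L_uw=(\partial_t+1)\big(Dw+u_xw-\omega\,\partial_x\Phi\big)-\partial_y^2w,\qquad \Phi=\int_0^yw .
\end{equation}

\begin{theorem}\label{thm:rise}
Let $U=U(t,y)\in U_\infty+\X([0,T])$ be a shear flow, for instance a shear solution of \eqref{HP}. Assume that, at some point $(0,y_0)$ with $y_0>0$,
\[
U_y=0,\qquad U\ne0,\qquad U_{yy}\,U_{ty}<0 .
\]
Then for all $m$ and $C$ there is a smooth source $r$, compactly supported in $\{t>0,\ y>0\}$, such that every smooth solution of $L_Uw=r$ with zero initial and boundary data satisfies $\sup|w|>C\|r\|_m$.
\end{theorem}

\subsection{Novelty and implications}

Theorem~\ref{thm:main} shows that Cattaneo's law can remove the need for Gevrey regularity altogether, at the nonlinear level, in a regime where the classical equations are ill-posed. Together with Theorem~\ref{thm:rise}, it identifies the direction in which the extrema move as the criterion for this.

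The mechanism is the following. Near a critical curve where $u\ne0$, a perturbation of frequency $k$ that is carried by the flow oscillates in time with frequency $ku$. The relaxation law then reduces the effective viscosity to $O(1/|k|)$, which switches off the viscous instability of \cite{GD}. What remains is an inviscid equation for $\Phi$, with the two characteristic fields $\partial_y$ and $D$. If the curve sinks, both fields cross it in the same direction, and a finite number of derivatives is lost, once. If it rises, they cross it in opposite directions and form a feedback loop, which produces growth at the rate $|k|^{1/3}$. In contrast with \cite{DKS2}, this instability needs no stagnation point.

We borrow several ideas. The unknown $\partial_y(w/\omega)$ comes from \cite{AWXY,MW}, and a real regularisation of its denominator is used in \cite{ZW}. The first-order formulation of \eqref{HP} appears in \cite{LYZ}. Our singular weight is of the type used for weakly and effectively hyperbolic operators \cite{O,N}. Lemma~\ref{lem:gain} is a quantitative form of the propagation of singularities \cite{H}, and the Nash--Moser scheme follows \cite{SR}. The proof of Theorem~\ref{thm:rise} follows the pattern of \cite{GD,GN}, with a different spectral problem.

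The two theorems are proved in Sections~\ref{sec:two} and~\ref{sec:three}. Section~\ref{sec:four} discusses what remains open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:two}

We first describe the plan. The nonlinear problem is solved by a Nash--Moser iteration, so the main task is a tame estimate for $L_u$. Away from the critical curves, the unknown $\partial_y(w/\omega)$ removes the loss of derivatives. Near them, at frequency $K$, we replace $\omega$ by a complex function that does not vanish. The singular terms created in this way are absorbed by a weight that drops by a fixed power of $K$ across each curve. This weight has a good sign for the perturbed vorticity, because the curves sink. It has a bad sign for the perturbed viscous force, which we estimate separately, using that $u\neq0$ on the curves.

\begin{itemize}
\item Section~\ref{sec:lin} states the linear result, Proposition~\ref{prop:lin}.
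\item Sections~\ref{sec:cancel} and~\ref{sec:mono} contain the cancellation and the estimates in the monotone layers.
\item Section~\ref{sec:tame} states the key estimate across the critical curves, Proposition~\ref{prop:cross}, and deduces the tame estimate.
\item Sections~\ref{sec:exist} and~\ref{sec:NM} solve the linear and the nonlinear problem.
\item Sections~\ref{sec:freq}--\ref{sec:cross} prove Proposition~\ref{prop:cross}.
\end{itemize}

\subsection{The linearised system}\label{sec:lin}

Let $\mathcal P(u)$ be the left-hand side of the first equation in \eqref{HP}. Borel's construction gives $u^a\in U_\infty+\X([-1,1])$, vanishing at $y=0$, whose Taylor series at $t=0$ is the one prescribed by the data. Thus $\mathcal P(u^a)$ vanishes to infinite order at $t=0$.

From now on, norms are taken over $-1\le t\le T$, where $T\le1$, and we set $[u]_s=1+\|u-U_\infty\|_s$. Let $\X_T$ consist of the elements of $\X([-1,T])$ that vanish for $t\le0$, and let $\X_T^0$ consist of those that also vanish at $y=0$. We freely use the interpolation inequalities for $C^s$ and $H^s$ norms and the resulting tame product estimates. Their constants do not depend on $T$, because the time interval contains $[-1,0]$.

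\begin{prop}\label{prop:lin}
There are $d\in\mathbb N$ and $\eta,T_0>0$ with the following property. Let $T\le T_0$, and let $u\in U_\infty+\X([-1,T])$ vanish at $y=0$ and satisfy $\|u-u^a\|_d\le\eta$. Then $L_u:\X_T^0\to\X_T$ is bijective, and
\begin{equation}\label{tame}
\|w\|_s\le C_s\big(\|L_uw\|_{s+d}+[u]_{s+d}\|L_uw\|_d\big),\qquad s\geq0,
\end{equation}
with $C_s$ independent of $u$ and $T$.
\end{prop}

By Assumption~\ref{ass}, the zero set of $\partial_y\uin$ consists of $n\ge0$ disjoint graphs $y=y_i^0(x)$ over $\T$. Define the tubes
\[
O_i(j)=\{|y-y_i^0(x)|\le jr_0\},\qquad O(j)=\textstyle\bigcup_iO_i(j).
\]
For $d\ge6$ and small $\eta,T_0$, we can fix $r_0,c_0>0$, $y_*\in(0,1]$ and $Y>7$ such that the following holds for every $u$ as above and all $t\in[0,T]$.
\begin{itemize}
\item The tubes $O_i(4)$ are disjoint and lie in $\{4y_*<y<Y-6\}$.
\item The vorticity vanishes exactly on graphs $y=y_i(t,x)$ lying in $O_i(1/2)$, and $|\omega|\ge c_0e^{-y}$ outside $O(1)$.
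\item With $z_i=y-y_i(t,x)$,
\begin{equation}\label{geom}
|u|\ge3c_0,\qquad|\omega_y|\ge c_0,\qquad Dz_i\ge2c_0\qquad\text{in }O_i(4).
\end{equation}
\end{itemize}
The last inequality comes from \eqref{sink}, since $Dz_i=D\omega/\omega_y$ on the curve. We fix $C_*$ with $|v|\le C_*-3$ for all such $u$, and we require $C_*T_0\le y_*$. Constants denoted by $C_0$ depend only on these quantities and on $[u^a]_6$. Other constants may also depend on the parameters fixed below and on higher norms of $u^a$. None depends on $T$ or on the particular $u$.

For functions $\Phi$ and $F$, put $w=\Phi_y$, $W=\Phi_{yy}$ and $V=(\Phi,w,W,F)$. We consider the system
\begin{align}
Dw+u_xw-\omega\Phi_x-F&=R,\label{E1}\\
F_t+F-W_y&=S.\label{E2}
\end{align}
Differentiating \eqref{E1} in $y$ gives
\begin{equation}\label{E3}
DW+\omega_xw-\omega_y\Phi_x-F_y=R_y .
\end{equation}
The equation $L_uw=r$ is the case $(R,S)=(0,r)$, and $F$ is the perturbation of the viscous force. In that case, for any $\chi=\chi(y)$, the pair $\chi(\Phi,F)$ solves \eqref{E1}--\eqref{E2} with
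\begin{equation}\label{cut}
R=D(\chi'\Phi)+\chi'(vw+u_x\Phi),\qquad S=\chi r-3\chi'W-3\chi''w-\chi'''\Phi .
\end{equation}

\subsection{A cancellation with a modified vorticity}\label{sec:cancel}

\begin{lemma}\label{lem:cancel}
Let $\rho$ be a smooth complex function without zeros, and set $g=w/\rho$, $h=g_y$, $f=F/\rho$. Then $Dh-f_y=G_1$ and $f_t-h_y=G_2$, where
\begin{align*}
G_1&=-\frac{D\rho}{\rho}h-\Big[\Big(\frac{D\rho}{\rho}\Big)_y+\omega_x-\frac{\omega\rho_x}{\rho}\Big]g+\Big(\frac\omega\rho\Big)_y\Phi_x+\Big(\frac R\rho\Big)_y,\\
G_2&=-\Big(1+\frac{\rho_t}\rho\Big)f+\frac{2\rho_y}{\rho}h+\frac{\rho_{yy}}{\rho}g+\frac S\rho .
\end{align*}
Consequently, for a real weight $\varpi=e^{-\phi}$, and up to boundary terms,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int\varpi^2\big(|h|^2+|f|^2\big)+\int\varpi^2Q_\phi(h,f)=\re\int\varpi^2\big(G_1\bar h+G_2\bar f\big),
\end{equation}
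where $Q_\phi(h,f)=D\phi\,|h|^2-2\phi_y\re(h\bar f)+\phi_t|f|^2$.
\end{lemma}

\begin{proof}
Dividing \eqref{E1} by $\rho$ gives
\[
Dg+(D\rho/\rho+u_x)g-(\omega/\rho)\Phi_x-f=R/\rho .
\]
Differentiate in $y$, and use $\partial_yDg=Dh+\omega g_x-u_xh$ and $\Phi_{xy}=\rho g_x+\rho_xg$. The two terms $\omega g_x$ cancel, and we obtain the first equation. The second is \eqref{E2} divided by $\rho$. Identity \eqref{energy} follows by integration by parts, since $u_x+v_y=0$.
\end{proof}

The only term in $G_1,G_2$ that loses a derivative is $(\omega/\rho)_y\Phi_x$, and it vanishes wherever $\rho=\omega$. We also note that
\begin{equation}\label{timelike}
Q_{y+C_*t}(h,f)\ge|h|^2+|f|^2\qquad\text{whenever }|v|\le C_*-2 .
\end{equation}

\subsection{The monotone layers}\label{sec:mono}

For $Y'\ge4y_*$, let $\Omega=\{-1<t<T,\ 0<y<Y'-C_*t\}$ and $|G|_s=\|e^{y/2}G\|_{H^s(\Omega)}$.

\begin{lemma}\label{lem:mono}
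Let $(\Phi,F)$ be a smooth solution of \eqref{E1}--\eqref{E2} in $\overline\Omega$ that vanishes for $t\le0$ and on $O(1)$, and assume $\Phi=w=R=0$ at $y=0$. Then, with constants independent of $Y'$,
\[
|(w,W,F)|_s\le C_s\big(|(R,S)|_{s+1}+[u]_{s+2}|(R,S)|_2\big),\qquad s\ge1 .
\]
\end{lemma}

\begin{proof}
Put $V'=(w,W,F)$. We apply \eqref{energy} with $\rho=\omega$ and $\phi=y/2+\gamma t$. On the support of the solution $|\omega|\ge c_0e^{-y}$, so the coefficients of $g,h,f$ in $G_1,G_2$ are bounded. At the wall $v=0$, and $f=0$ by \eqref{E1}, so there is no boundary term. The term on the upper boundary has a good sign by \eqref{timelike}. Hardy's inequality gives $\|e^{-y/2}g\|_{L^2_y}\le2\|e^{-y/2}h\|_{L^2_y}$, and $W=\omega h+\omega_yg$. Hence, for all large $\gamma$,
\begin{equation}\label{basic}
\gamma\|e^{y/2-\gamma t}V'\|_{L^2(\Omega)}\le C\|e^{y/2-\gamma t}(R,R_y,S)\|_{L^2(\Omega)} .
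\end{equation}

Now apply $\partial^\alpha=\partial_{t,x}^\alpha$, with $|\alpha|\le s$, to the system. The boundary conditions are preserved. By \eqref{E1} and \eqref{E3}, the new contributions to $R$ and $R_y$ are sums of terms $\partial^\beta a\,\partial^{\alpha-\beta}b$ with $\beta\ne0$, where $(a,b)$ is one of the pairs
\[
(u,w_x),\ (v,W),\ (u_x,w),\ (\omega,\Phi_x),\ (u,W_x),\ (v,W_y),\ (\omega_x,w),\ (\omega_y,\Phi_x).
\]
We replace $W_y$ by $F_t+F-S$. We estimate $\Phi$ in terms of $w$ by Hardy's inequality, using the decay of $\omega$. The terms with $|\beta|=1$ then contain at most $s$ tangential derivatives of $V'$, and they are absorbed by \eqref{basic} when $\gamma$ is large. The terms with $|\beta|=j\ge2$ are bounded by $C[u]_{j+2}(|V'|_{s+1-j}+|S|_{s-j})$.

The normal derivatives are recovered one at a time, from $w_y=W$, \eqref{E2} and \eqref{E3}. For $s=1$ this gives $|V'|_1\le C|(R,S)|_2$. For $s\ge2$ it gives, after interpolation,
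\[
|V'|_s\le C_s\big(|V'|_{s-1}+|(R,S)|_{s+1}+[u]_{s+2}(|V'|_1+|S|_0)\big).
\]
One more interpolation absorbs $|V'|_{s-1}$.
\end{proof}

The next lemma reduces everything to a bounded range of $y$. Set $I_s=\|(\Phi,F)\|_{H^s(y<Y-3)}$, where the norm includes time derivatives.

\begin{lemma}\label{lem:far}
There is an absolute integer $q\ge3$ with the following property. Let $w$ be smooth, vanish for $t\le0$ and at $y=0$, and satisfy $L_uw=r\in\X_T$. Then $w\in\X_T^0$ and
\[
\|w\|_s\le C_s\big(I_{s+q}+\|r\|_{s+q}+[u]_{s+q}(I_q+\|r\|_q)\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mono} to $\chi(\Phi,F)$, where $\chi=0$ for $y\le Y-6$ and $\chi=1$ for $y\ge Y-5$, and let $Y'\to\infty$. By \eqref{cut}, this bounds $e^{y/2}w$ in $H^s$. By Sobolev's embedding, it therefore bounds the derivatives of $\Phi$ uniformly in $y$.

Next, regard \eqref{E1}--\eqref{E3} as a symmetric hyperbolic system for $(w,W,F)$, with sources $\omega\Phi_x$, $r$ and $\omega_y\Phi_x$. These sources and their derivatives are $O(e^{-y})$. For $y_1\ge Y-3$, the standard tame energy estimate on the cone $\{|y-y_1|<1+C_*(T-t)\}$ and Sobolev's embedding bound $e^{y_1}\partial^\alpha w$ at $y=y_1$. Each of these steps is tame and loses an absolute number of derivatives.
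\end{proof}

\subsection{Reaching the tame estimate}\label{sec:tame}

The following proposition is the core of the paper. Its proof is given in Sections~\ref{sec:freq}--\ref{sec:cross}. The spaces $L^2_tH^s$ involve spatial derivatives only.

\begin{prop}\label{prop:cross}
Let $n\ge1$ and $q'\in\mathbb N$. There is $p\in\mathbb N$ such that the following holds if $d$ is large and $T_0$ is small. Let $(\Phi,F)$ be a smooth solution of \eqref{E1}--\eqref{E2} with $(R,S)=\Sigma_1+\Sigma_2$. Assume that all these functions vanish for $t\le0$ and are supported in $\{y_*\le y\le Y+1\}$, and that $\Sigma_2$ is supported in $\{y\ge Y\}$. Then, for $s\ge q'$,
\[
\|V\|_{L^2_tH^s(y<Y-3)}\le C_s\big(\|\Sigma_1\|_{L^2_tH^{s+p}}+\|\Sigma_2\|_{L^2_tH^{s-q'}}+[u]_{s+p}\|V\|_{H^1}\big).
\]
\end{prop}

\begin{proof}[Proof of \eqref{tame}]
Let $w\in\X_T^0$, $r=L_uw$ and $s\ge2$. Write $\mathcal R_s$ for any quantity bounded by
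\[
C_s\big(\|r\|_{s+d_0}+[u]_{s+d_0}\|w\|_{q+2}\big),
\]
with $d_0$ independent of $s$. Lemma~\ref{lem:mono} with $Y'=4y_*$ gives $\|V\|_{H^s(y<3y_*)}\le\mathcal R_s$. If $n=0$, the same lemma with $Y'=Y$ gives $I_{s+q}\le\mathcal R_s$.

If $n\ge1$, apply Proposition~\ref{prop:cross} with $q'=q+2$ to $\chi(\Phi,F)$, where $\chi=1$ on $[2y_*,Y]$ and $\chi$ is supported in $[y_*,Y+1]$. Let $\Sigma_2$ collect the terms of \eqref{cut} that contain derivatives of $\chi$ and are supported in $y\ge Y$. Then $\Sigma_1$ is controlled by $r$ and by the estimate near the wall, while $\|\Sigma_2\|_{H^{s-2}}\le C_s\|w\|_{s-1}+\mathcal R_s$. We obtain
\[
\|V\|_{L^2_tH^{s+q}(y<Y-3)}\le C_s\|w\|_{s-1}+\mathcal R_s .
\]
Equations \eqref{E1}--\eqref{E3} and $\Phi=\int_0^yw$ express each time derivative of $V$ through one spatial derivative. Arguing as for the normal derivatives in Lemma~\ref{lem:mono}, we find that $I_{s+q}$ obeys the same bound.

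In both cases Lemma~\ref{lem:far} gives $\|w\|_s\le C_s\|w\|_{s-1}+\mathcal R_s$. By interpolation, $\|w\|_s\le\mathcal R_s$. Now take $d\ge d_0+q+3$ and $s=q+3$. Since $w$ vanishes for $t\le0$, we have $\|w\|_{q+2}\le T\|w\|_{q+3}$. For small $T_0$ it follows that $\|w\|_{q+2}\le C\|r\|_d$, and this proves \eqref{tame}.
\end{proof}

\subsection{Solving the linearised system}\label{sec:exist}

It remains to show that $L_u$ is onto. We may assume that \eqref{tame} holds with $2\eta$ in place of $\eta$. Mollify $u$ and $r$ in $(t,x)$ with a kernel of Gevrey class $3/2$, compactly supported in $t\ge0$. If the mollified problems have smooth solutions, then Lemma~\ref{lem:far}, estimate \eqref{tame} and the Arzel\`a--Ascoli theorem produce a solution in $\X_T^0$ of the original problem. So we may assume that $u$ and $r$ are uniformly of Gevrey class $3/2$ in $(t,x)$. The argument below is a linear version of the mechanism in \cite{LX}.

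Define $(w_j,\sigma_j)$, vanishing for $t\le0$, by
\[
Dw_j+u_xw_j-\partial_y\sigma_j=\omega\,\partial_x\!\int_0^yw_{j-1},\qquad
\partial_t\sigma_j+\sigma_j-\partial_yw_j=0,\qquad w_j|_{y=0}=0 .
\]
For $j=0$, the first right-hand side is replaced by $\int_0^te^{t'-t}r\,dt'$. Each of these is a symmetric hyperbolic problem with a non-characteristic, maximally dissipative boundary condition and data vanishing in the past. It therefore has a smooth solution \cite{RM}. For small fixed $\varrho>0$, set
\[
\mathcal N_l(G)=\sum_{|\alpha|\le l}\frac{\varrho^{|\alpha|}}{|\alpha|!^{3/2}}\big\|e^{-\gamma(y+C_*t)}\partial_{t,x}^\alpha G\big\|_{L^2}.
\]
The energy estimate gains a factor $\gamma^{-1}$, by \eqref{timelike}, and so does the operator $\int_0^y$. Moreover, $\mathcal N_l(\partial_xG)\le C(l+1)^{3/2}\mathcal N_{l+1}(G)$. After replacing $\partial_yw_j$ by $\partial_t\sigma_j+\sigma_j$, the commutators are bounded by $C(l+1)\mathcal N_l(w_j,\sigma_j)$. Indeed, $\binom ai^{-1/2}(a-i+1)^{3/2}\le a$ for $1\le i\le a$.

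Taking $\gamma=C_1l$ with $C_1$ large, we obtain for $j\le l$
\[
\mathcal N_{l-j}(w_j,\sigma_j)\le C\big(C\gamma^{-2}l^{3/2}\big)^j\le C\big(Cl^{-1/2}\big)^j .
\]
Choose $l=j+s$. On a bounded range of $y$, removing the weight costs a factor $e^{Cl}$. Hence $\sum_j(w_j,\sigma_j)$ converges in $L^2_{\rm loc}$ together with all tangential derivatives. The normal derivatives are given by the equations, so $w=\sum_jw_j$ is a smooth solution of $L_uw=r$. This completes the proof of Proposition~\ref{prop:lin}. \qed

\subsection{Transferring the estimate to the nonlinear system}\label{sec:NM}

\emph{Existence.} We look for a zero $w\in\X_T^0$ of
\[
\mathcal F(w)=\mathcal P(u^a+w)-\mathbf 1_{t<0}\,\mathcal P(u^a)\in\X_T .
\]
We have $\mathcal F(w+z)=\mathcal F(w)+L_{u^a+w}z+\mathcal Q(z)$, where $\|\mathcal Q(z)\|_s\le C_s\|z\|_{s+2}^2$. Moreover, $\|\mathcal F(w)\|_s\le C_s(1+\|w\|_{s+2})$ if $\|w\|_2\le1$.

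Take a Schwartz kernel supported in $\{t\ge0,\ y\le0\}$, with integral one and all other moments zero. Convolve $e^yw$ with its rescaling at scale $1/\theta$, multiply by $e^{-y}$, and subtract the trace at $y=0$ times a fixed cut-off. This defines operators $S_\theta$ on $\X_T^0$ such that, for $s\le s'$ and uniformly in $T$,
\[
\|S_\theta w\|_{s'}\le C\theta^{s'-s}\|w\|_s,\qquad\|w-S_\theta w\|_s\le C\theta^{s-s'}\|w\|_{s'} .
\]
Let $\theta_0\ge2$, $\theta_{l+1}=\theta_l^{3/2}$, $w_0=0$, and
\[
z_l=-L_{u^a+w_l}^{-1}\mathcal F(w_l),\qquad w_{l+1}=w_l+S_{\theta_l}z_l .
\]
Put $\kappa=2d+5$ and $e_l=\|\mathcal F(w_l)\|_{2d}$. We show by induction that $\|w_l\|_{2d+2}\le\eta/4$ and $e_l\le\theta_l^{-2\kappa}$.

As long as these bounds hold, \eqref{tame} gives $\|z_l\|_d\le Ce_l$ and $\|z_l\|_s\le C_sM_l$, where $M_l=1+\|w_l\|_{s+d+2}$. Hence $M_{l+1}\le C_s\theta_l^{d+2}M_l$. Since $\theta_0\cdots\theta_{l-1}\le\theta_l^2$, this yields $M_l\le C_s\theta_l^\kappa$, with $C_s$ independent of $\theta_0$. From the identity
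\[
\mathcal F(w_{l+1})=\mathcal Q(S_{\theta_l}z_l)+L_{u^a+w_l}(S_{\theta_l}-1)z_l
\]
we obtain
\[
e_{l+1}\le C\theta_l^{\kappa-1}e_l^2+C_s\theta_l^{2\kappa-3-s},\qquad\|w_{l+1}-w_l\|_{2d+2}\le C\theta_l^{-\kappa}.
\]
With $s=5\kappa$ and $\theta_0$ large, the induction closes. It starts when $T$ is small, because $e_0\le T\|\mathcal F(0)\|_{2d+1}$. Since also $\|w_{l+1}-w_l\|_s\le C_s\theta_l^\kappa$ for every $s$, interpolation shows that $w_l$ converges in every norm. The limit $w$ gives the solution $u=u^a+w$.

\emph{Uniqueness.} Since $\mathcal P$ is quadratic, any two solutions satisfy
\begin{equation}\label{mid}
L_{(u'+u'')/2}(u'-u'')=0 .
\end{equation}
The solution constructed above satisfies Assumption~\ref{ass} at every time in $[0,T]$. If another solution agrees with it up to a time $t_0<T$, their difference vanishes to infinite order at $t_0$. Apply Proposition~\ref{prop:lin} with initial time $t_0$, taking for $u^a$ a smooth extension of the midpoint. It shows that the two solutions agree beyond $t_0$. This proves (i).

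\emph{Stability.} We may take $d\ge j$. The choice of $\theta_0$ and $T$ above involves only a norm $[u^a]_M$ of finite order $M\ge2d+2$. For $m$ large, the Taylor coefficients of order at most $M$ are locally Lipschitz functions of the data, from $\|\cdot\|_m$ to $\|\cdot\|_M$. In Borel's construction, the remaining terms can be made arbitrarily small in $\|\cdot\|_M$. Thus all compatible data close to $(\uin,\utin)$ have Borel functions close to $u^a$, and the iteration solves them on a common time interval.

For two such data, choose a Borel function $z^a$ for the difference of their Taylor series, with $\|z^a\|_M$ bounded by the right-hand side of \eqref{lip}. Extend $u'$ to $t<0$ by its Borel function, and extend $u''$ by $u'-z^a$. By \eqref{mid}, the function $w=u'-u''-z^a\in\X_T^0$ solves
\[
L_{(u'+u'')/2}\,w=-\mathbf 1_{t>0}\,L_{(u'+u'')/2}\,z^a .
\]
Now \eqref{tame} gives \eqref{lip}. This proves Theorem~\ref{thm:main}, subject to Proposition~\ref{prop:cross}. \qed

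\subsection{Frequency localisation}\label{sec:freq}

In the rest of Section~\ref{sec:two}, $V$ is as in Proposition~\ref{prop:cross}. We extend it by zero to $\R\times\T\times\R$, keeping in mind that the equations hold only for $t<T$. We extend $u$ smoothly to $y<0$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in all three variables, and $\zeta=(\tau,\xi)$, $\xi=(\xi_1,\xi_2)$, is the variable dual to $(t,x,y)$.

Let $K$ be a large dyadic number, and set
\[
\delta=K^{-2/5}.
\]
We write $b[K]$ for the Fourier multiplier with symbol $b(\zeta/K)$. Let $\Delta_K=\varphi[K]$ be the spatial Littlewood--Paley block, with $\varphi(\xi)$ even and supported in $1/2\le|\xi|\le2$, and put $V_K=\Delta_KV$. The notation $K'\sim K$ means $2^{-8}\le K'/K\le2^8$, and $P=\sum_{K'\sim K}\Delta_{K'}$. We denote by $\rr$ any quantity such that
\[
\rr\le C_MK^{p_0-M}[u]_{M+2}\|V\|_{H^1}\qquad\text{for every }M,
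\]
with $p_0$ independent of $M$. This class is stable under multiplication by fixed powers of $K$.

A weight $\nu$ is \emph{admissible} if $K^{-C}\le\nu\le K^C$ and $|\nabla\log\nu|\le C\delta^{-1}\log K$. Our weights are defined on the box $[-1,T]\times\T\times[0,Y+2]$, with the curves $y_i$ frozen for $t<0$. We extend them by composing with the nearest-point projection onto the box.

\begin{lemma}\label{lem:tools}
Let $\nu$ be admissible, and let $b\in H^\infty(\R^3)$ or $b=b(\xi)\in C_c^\infty(\R^2)$.
\begin{enumerate}
\item[(a)] $\|\nu\,b[K]G\|\le(\sup|b|+o(1))\|\nu G\|$ as $K\to\infty$.
\item[(b)] Let $a$ be a coefficient in \eqref{E1} or \eqref{E3}, let $G$ be a component of $V$, and let $\partial$ be $\partial_x$, $\partial_y$ or the identity. Then $\|\nu[\Delta_K,a]\partial G\|\le C\|\nu PG\|+\rr$.
\item[(c)] If $\beta,\beta'$ are bounded functions whose supports are at distance at least $\delta/10$, then $\beta\,b[K]\beta'$ has norm $O(K^{-\infty})$. The same is true of $b[K]\,\beta\,b'[K]$ if $b'$ is bounded, the supports of $b$ and $b'$ are at a fixed positive distance, and $\beta$ has support in a fixed compact set and satisfies $|\partial^\alpha\beta|\le C_\alpha K^C(\delta^{-1}\log K)^{|\alpha|}$.
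\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $b[K]$ is bounded in $L^1$, and its mass outside the ball of radius $K^{-1/2}$ is $O(K^{-\infty})$. On such a ball, $\nu$ varies by a factor $1+o(1)$. By Schur's test, $\nu\,b[K]\nu^{-1}-b[K]$ has norm $o(1)$. This proves (a), and the same kernel bound gives the first claim in (c). The second claim holds because $\hat\beta$ has mass $O(K^{-\infty})$ in $|\zeta|\ge K^{1/2}$.

For (b), split $a=a^{\rm lo}+a^{\rm hi}$ smoothly, with $a^{\rm lo}$ of spatial frequency at most $2^{-9}K$ and $\|a^{\rm hi}\|_\infty\le C_MK^{-M}[u]_{M+2}$. The part $a^{\rm hi}$ contributes $\rr$. In the commutator with $a^{\rm lo}$ we may replace $G$ by $PG$. The kernel of $[\Delta_K,a^{\rm lo}]$ gains a factor $K^{-1}$, and $\|\nu\,\partial PG\|\le CK\|\nu PG\|$ by (a).
\end{proof}

\subsection{An estimate on the viscous force}\label{sec:gain}

Let
\[
\Theta=\Lambda(y+C_*t),
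\]
where $\Lambda$ is a large parameter. Let $\chi_T(t)\in[0,1]$ be smooth at scale $\delta$, equal to $1$ for $t\le T-3\delta$ and to $0$ for $t\ge T-5\delta/2$. The next lemma says that, near the critical curves, $F$ is small compared with $W$.

\begin{lemma}\label{lem:gain}
Let $\varepsilon\in(0,1)$ and $A,\ell\ge1$. There is $\Lambda_0$, depending only on $A$, $\varepsilon$ and the quantities that determine $C_0$, with the following property. If $\Lambda\ge\Lambda_0$, $d\ge2A+8$, $K$ is large, and $\nu\le K^{\ell-\Theta}$ is admissible, then
\[
\|\nu\mathbf 1_{O(1)}\chi_TF_K\|\le\varepsilon\|\nu W_K\|+CK^{-3/5}\|\nu F_K\|+CK^\ell\ee,
\]
where
\[
\ee=K^{2-A}\|K^{-\Theta}PV\|+K\|K^{-\Theta}P(R,S)\|+\rr .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: high time frequencies.} For $1\le j\le5$, consider the nested compact sets
\[
\mathcal G(j)=\big\{\zeta:\ 2^{-j}\le|\xi|\le2^j,\ \ |\tau|\le j\big(c_0|\xi_1|/5+|\xi_2|/\varepsilon\big)\big\}.
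\]
Let $\Pi$ be a smooth cut-off equal to $1$ on $\mathcal G(2)$ and supported in $\mathcal G(3)$. Let $\tilde\varphi(\xi)$ be a cut-off equal to $1$ on the support of $\varphi$ and supported in $1/4\le|\xi|\le4$. The symbols
\[
b_0=\tilde\varphi\,(1-\Pi)/(i\tau),\qquad b_1=i\xi_2b_0
\]
belong to $H^\infty(\R^3)$, and $|b_1|\le\varepsilon/2$. By \eqref{E2},
\[
\chi_TF_K=\Pi[K]\chi_TF_K+b_1[K]\chi_TW_K+K^{-1}b_0[K]\big((\chi_T'-\chi_T)F_K+\chi_TS_K\big),
\]
where $S_K=\Delta_KS$. In view of Lemma~\ref{lem:tools}(a), it suffices to prove that, for each $i$,
\begin{equation}\label{goal}
\|K^{-\Theta}\mathbf 1_{O_i(1)}\Pi[K]\chi_TF_K\|\le C\ee .
\end{equation}

\emph{Step 2: weights in frequency and in space.} Let $\psi(\zeta)\in[0,1]$ be smooth and even, equal to $0$ on $\mathcal G(4)$ and to $1$ outside $\mathcal G(5)$. Let $m$ be the multiplier with symbol
\[
m(\zeta)=K^{-A\psi(\zeta/K)}-K^{-A},
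\]
which is supported in $K\mathcal G(5)$. For $|\zeta-\zeta'|\le K^{1/2}$,
\[
|m(\zeta)-m(\zeta')|\le C_1K^{-1}\log K\,|\zeta-\zeta'|\,\big(m(\zeta')+K^{-A}\big),\qquad C_1=C_1(A,\varepsilon).
\]
Young's inequality on the Fourier side therefore gives
\begin{equation}\label{mcomm}
\|[m,a]G\|\le C_0\Big(C_1\frac{\log K}K\int|\zeta|\,|\hat a|+K^A\int_{|\zeta|\ge K^{1/2}}|\hat a|\Big)\big(\|mG\|+K^{-A}\|G\|\big).
\end{equation}

Let $\psi_1(x,y)\in[0,1]$ be smooth, equal to $0$ on $O_i(2)$ and to $1$ outside $O_i(3)$. Let $\psi_2(t)$ be non-decreasing and smooth at scale $\delta$, equal to $0$ for $t\le T-3\delta/2$ and to $1$ for $t\ge T-\delta$. Set
\[
\vartheta=(\Theta+A\psi_1+A\psi_2)\log K,\qquad\beta=\chi_1e^{-\vartheta}.
\]
Here $\chi_1$ is a cut-off, smooth at scale $\delta$, supported in $(-1,T)\times O_i(4)$ and equal to $1$ on $[-1/2,T-\delta]\times O_i(3)$. In $\nabla\vartheta$ we use the linear formula for $\Theta$ everywhere. For $G=w,W,F$ and for $G=\Psi:=\Phi_x$, put
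\[
G^\sharp=m(\beta PG),\qquad\text{and let}\qquad X=\|W^\sharp\|+\|F^\sharp\| .
\]
We apply $m\beta P$ to the equations and move it through the coefficients. Four types of error occur.
\begin{itemize}
\item The sources contribute $O(\ee)$.
\item The terms $m\beta[P,a]\partial G$ contribute $\rr$. For $a^{\rm hi}$ this is clear. The spatial spectrum of $[P,a^{\rm lo}]\partial G$ avoids $2^{-7}K\le|\xi|\le2^7K$, so Lemma~\ref{lem:tools}(c) applies to it.
\item Moving $\beta$ through a derivative replaces $\partial$ by $\partial+\partial\vartheta$, up to the term $(\partial\chi_1)e^{-\vartheta}PG$. This term is $O(\ee)$, because $\psi_1=1$ or $\psi_2=1$ on its support.
\item The commutators with $m$ are estimated by \eqref{mcomm}, as follows.
\end{itemize}
After $\beta P$ has been moved through, the coefficients matter only on $[0,T]\times O_i(4)$. We modify them elsewhere, keeping comparable norms, so that they are constant for large $|t|+|y|$ and satisfy $|u|\ge2c_0$ and $|v|\le C_*-2$ everywhere. Then \eqref{mcomm} gives
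\[
\|[m,u]\partial_x(\beta PG)\|+\|[m,v]\partial_y(\beta PG)\|\le C_2\log K\,\|G^\sharp\|+C\ee,\qquad G=w,W,
\]
with $C_2$ independent of $\Lambda$. The commutators with zero-order coefficients, including those that contain $\nabla\vartheta$, are bounded by $o(1)\|G^\sharp\|+C\ee$. The worst of them comes from $\psi_2'$ and has size $K^{-1}\delta^{-2}\log^2K=K^{-1/5}\log^2K$.

\emph{Step 3: the nonlocal term is bounded on the support of $m$.} For large $\Lambda$ we have $\vartheta_y\ge\log K$, and hence $\log K\,\|G\|\le\|(\partial_y+\vartheta_y)G\|$. The identities $w_y=W$ and $\Psi_y=w_x$ therefore give
\begin{equation}\label{volt}
\log K\,\|w^\sharp\|+\|\partial_yw^\sharp\|\le C(X+\ee),\qquad
\log K\,\|\Psi^\sharp\|\le C\big(\|\partial_xw^\sharp\|+X+\ee\big).
\end{equation}
From \eqref{E1}, where we write $vw_y=vW$, we then obtain
\[
\big\|(\partial_t+u\partial_x+A\psi_2'\log K)w^\sharp\big\|\le C\big(X+\|\Psi^\sharp\|+\ee\big).
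\]
Take the scalar product with $\partial_xw^\sharp$. The term with $\psi_2'$ drops out, because $\psi_2'$ depends only on $t$. Since $u$ has a constant sign,
\[
2c_0\|\partial_xw^\sharp\|\le\|\partial_tw^\sharp\|+C\big(X+\|\Psi^\sharp\|+\ee\big).
\]
On the support of $m$ we have $|\tau|\le c_0|\xi_1|+5|\xi_2|/\varepsilon$. Hence $\|\partial_tw^\sharp\|\le c_0\|\partial_xw^\sharp\|+C\|\partial_yw^\sharp\|$. Combining this with \eqref{volt}, we find for large $K$
\[
\|w^\sharp\|+\|\Psi^\sharp\|\le C(X+\ee).
\]

\emph{Step 4: the energy estimate.} Test the transformed equations \eqref{E3} and \eqref{E2} with $W^\sharp$ and $F^\sharp$. By Steps 2 and 3,
\[
\int Q_\vartheta(W^\sharp,F^\sharp)\le(C_2\log K+C)X^2+CX\ee .
\]
By \eqref{timelike} and $\psi_2'\ge0$, the left-hand side is at least $\frac12(\Lambda-C_0A)\log K\,X^2$. If $\Lambda\ge C_0A+2C_2+2$ and $K$ is large, we conclude that $X\le C\ee$.

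\emph{Step 5: proof of \eqref{goal}.} Let $\chi_2$ be a cut-off, smooth at scale $\delta$, supported in $[-1/2,T-3\delta/2]\times O_i(2)$ and equal to $1$ on $[-1/4,T-2\delta]\times O_i(3/2)$. On its support $\beta=K^{-\Theta}$. We have $F_K=\Delta_KPF$. By Lemma~\ref{lem:tools}(c), up to an error $\rr$, we may replace $PF$ in \eqref{goal} by
\[
\chi_2PF=\chi_2K^\Theta\,(\beta PF).
\]
By the same lemma, we may then discard the frequencies of $\beta PF$ outside $K\mathcal G(4)$. On $K\mathcal G(4)$ we have $m\ge1/2$. Lemma~\ref{lem:tools}(a) now bounds the left-hand side of \eqref{goal} by $C\|F^\sharp\|+\rr\le C\ee$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}\label{sec:cross}

The parameters are fixed in the following order: first $\varepsilon$ and $N$, then $\ell$ and $A$, then $\Lambda$, and finally $p$, $d$ and $T_0$. The frequency $K$ is always large compared with all of them.

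\emph{Step 1: the weight and the unknowns.} Let $\chi_0\in C_c^\infty(-2,2)$ be non-negative and equal to $1$ on $[-1,1]$. Define
\begin{gather*}
\mu=\sum_i(z_i^2+\delta^2)^{-1/2},\qquad\rho=\omega+\mathrm i\,\delta\sum_i\chi_0(z_i/\delta),\\
\varpi=e^{-\phi},\qquad\phi=\Theta\log K+N\sum_i\arsinh(z_i/\delta)+N^2\delta^{-1}(t-T+3\delta)_+ .
\end{gather*}
For $0\le t\le T$ and $0\le y\le Y+2$ we have
\begin{equation}\label{rho}
C_0^{-1}\le\mu\le n\delta^{-1},\qquad C_0^{-1}\le\mu|\rho|\le C_0,\qquad|\nabla\rho|\le C_0,\qquad|\nabla^2\rho|\le C_0\mu .
\end{equation}
Moreover, $(\omega/\rho)_y$ is bounded by $C_0\mu$ and is supported where $\mu\ge(3\delta)^{-1}$. The weights $\varpi\mu^j$, $0\le j\le4$, are admissible. Those belonging to $K$ and to $K'\sim K$ are comparable, uniformly in $K$. With $\ell=nN+3$,
\begin{equation}\label{osc}
K^{-\ell-\Theta}\le\varpi\mu^j\le K^{\ell-\Theta}.
\end{equation}

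By Lemma~\ref{lem:tools}(c), the block $V_K$ and its spatial derivatives are of size $\rr$ away from $\{y_*\le y\le Y+1\}$, and so is $\partial_t\Phi_K$. We multiply $(\Phi_K,F_K)$ by a cut-off that is supported in $0<y<Y+2$ and equals $1$ near this strip. This changes the estimates below only by terms $\rr$, so we keep the same notation. Define $g,h,f$ from $(\Phi_K,F_K)$ as in Lemma~\ref{lem:cancel}, and set
\[
E_K=\|\varpi h\|+\|\varpi f\|,\qquad H_K=\|\varpi\mu^{1/2}h\| .
\]

We have $\phi_y\ge N\mu$ and $|\mu_y|\le\mu^2$. Thus, for $N\ge6$ and $0\le j\le3$, the weight $\nu=\varpi\mu^{j+1/2}$ satisfies $-\partial_y\log\nu\ge\mu$. For $G$ compactly supported in $y$, it follows that $\int\nu^2\mu|G|^2\le\re\int\nu^2G_y\bar G$, and hence
\[
\|\varpi\mu^{j+1}G\|\le\|\varpi\mu^jG_y\| .
\]
We apply this Hardy inequality to $g$ and to $\Phi_K$, and use $w_K=\rho g$ and $W_K=\rho h+\rho_yg$. For $j=0$ and $j=1/2$ we obtain
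\begin{equation}\label{hardy}
\|\varpi\mu^{j+1}(g,W_K)\|+\|\varpi\mu^{j+2}w_K\|+\|\varpi\mu^{j+3}\Phi_K\|\le C_0\|\varpi\mu^jh\| .
\end{equation}

\emph{Step 2: the sources.} The block solves \eqref{E1}--\eqref{E2} with sources $R_K$ and $S_K=\Delta_KS$, where
\begin{align*}
R_K&=\Delta_KR-[\Delta_K,u]w_x-[\Delta_K,v]w_y-[\Delta_K,u_x]w+[\Delta_K,\omega]\Phi_x,\\
\partial_yR_K&=\Delta_KR_y-[\Delta_K,u]W_x-[\Delta_K,v]W_y-[\Delta_K,\omega_x]w+[\Delta_K,\omega_y]\Phi_x .
\end{align*}
By \eqref{rho}, $|(R_K/\rho)_y|\le C_0(\mu|\partial_yR_K|+\mu^2|R_K|)$. Lemma~\ref{lem:tools}(b), \eqref{osc} and \eqref{hardy} therefore give
\begin{equation}\label{src}
\|\varpi(R_K/\rho)_y\|+\|\varpi S_K/\rho\|\le CB_K,
\end{equation}
where
\[
B_K=\sum_{K'\sim K}E_{K'}+K^{\ell+1}\|K^{-\Theta}P(R,S)\|+\rr .
\]
We choose $A=2\ell+2$. Then \eqref{osc} and \eqref{hardy} also give $K^\ell\ee\le CB_K$.

\emph{Step 3: the energy estimate for one block.} We integrate \eqref{energy} over $[0,T]$ and drop the energy at time $T$.

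Consider first the right-hand side. The term that loses a derivative is handled by its support, by Lemma~\ref{lem:tools}(a) and by \eqref{hardy}:
\[
\int\varpi^2\big|(\omega/\rho)_y\,\partial_x\Phi_K\big|\,|h|\le C\delta^3\|\varpi\mu^{7/2}\partial_x\Phi_K\|\,H_K\le C\delta^3KH_K^2+\rr^2 .
\]
Here $\delta^3K=K^{-1/5}$ is small. The coefficients of $h$ and $f$ in $G_1,G_2$ are bounded by $C_0\mu$, and those of $g$ by $C_0\mu^2$. By \eqref{hardy} and \eqref{src}, and since $\mu\le C_0$ outside $O(1)$, the whole right-hand side is at most
\[
C_0H_K^2+C_0\|\varpi\mu^{1/2}\mathbf 1_{O(1)}f\|^2+CB_K^2 .
\]

On the left-hand side we use that the curves sink. By \eqref{geom},
\[
Q_{z_i}(h,f)\ge c_0|h|^2-C_0|f|^2\qquad\text{in }O_i(1).
\]
Together with \eqref{timelike}, this gives
\[
Q_\phi\ge(\Lambda\log K-C_0N)\big(|h|^2+|f|^2\big)+c_0N\mu|h|^2-C_0N\mu\mathbf 1_{O(1)}|f|^2+N^2\delta^{-1}\mathbf 1_{t>T-3\delta}|f|^2 .
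\]
For $N$ large, the last term absorbs all the terms in $\mu|f|^2$ on the interval $t>T-3\delta$. On the rest of the time interval $\chi_T=1$. Since $|f|\le C_0\mu|F_K|$, we arrive at
\[
\tfrac12\log K\,E_K^2+c_0NH_K^2\le C_0H_K^2+C_0N\|\varpi\mu^{3/2}\mathbf 1_{O(1)}\chi_TF_K\|^2+CB_K^2 .
\]
Now apply Lemma~\ref{lem:gain} with $\nu=\varpi\mu^{3/2}$. We have $\|\nu W_K\|\le C_0H_K$ by \eqref{hardy}, and $K^{-3/5}\|\nu F_K\|\le CE_K$. The right-hand side is thus at most
\[
C_0(1+N\varepsilon^2)H_K^2+CB_K^2 .
\]
We fix $\varepsilon$ small and $N$ large, so that $C_0(1+N\varepsilon^2)\le c_0N$. This determines $\ell$ and $A$. We then fix $\Lambda\ge\max\{\Lambda_0,\,2\ell+2+q'\}$. For large $K$ we obtain
\begin{equation}\label{block}
\log K\,E_K^2\le C\sum_{K'\sim K}E_{K'}^2+CK^{2\ell+2}\|K^{-\Theta}P(R,S)\|^2+\rr^2 .
\end{equation}

\emph{Step 4: summation.} Require $\Lambda C_*T_0\le1$, and put $s'=s+\ell+1+\Lambda(Y-2)$. For $0\le t\le T$ we have
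\[
K^{-\Theta}\le1\ \text{ everywhere},\qquad
K^{-\Theta}\le K^{-\Lambda(Y-1)}\ \text{ for }y\ge Y-1,\qquad
K^{-\Theta}\ge K^{-\Lambda(Y-2)-1}\ \text{ for }y\le Y-2 .
\]
Multiply \eqref{block} by $K^{2s'}$ and sum over $K\ge K_0(s)$. All sums are finite, since $V$ is smooth. For large $K_0(s)$, the factor $\log K$ absorbs the neighbouring blocks. The finitely many lower blocks are bounded by $C_s\|V\|$. In $\{y<Y-1\}$, the function $P\Sigma_2$ has norm $O(K^{-\infty})\|\Sigma_2\|$. In $\{y\geq Y-1\}$ it is multiplied by at most
\[
K^{s'+\ell+1-\Lambda(Y-1)}=K^{s+2\ell+2-\Lambda}\le K^{s-q'} .
\]
Choosing $M\ge s'+p_0+1$ in the terms $\rr$, we obtain, with $p$ independent of $s$,
\[
\Big(\sum_{K\ge K_0(s)}K^{2s'}E_K^2\Big)^{1/2}\le C_s\big(\|\Sigma_1\|_{L^2_tH^{s+p}}+\|\Sigma_2\|_{L^2_tH^{s-q'}}+[u]_{s+p}\|V\|_{H^1}\big).
\]
Finally, \eqref{osc} and \eqref{hardy} give $K^s\|V_K\|_{L^2(y<Y-2)}\le CK^{s'}E_K+\rr$. Let $\chi(y)$ equal $1$ for $y\le Y-3$ and $0$ for $y\ge Y-5/2$. Then
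\[
\|\Delta_K(\chi V)\|\le C\sum_{K'\sim K}\|V_{K'}\|_{L^2(y<Y-2)}+\rr ,
\]
and the proposition follows. \qed

\section{Proof of Theorem \ref{thm:rise}}\label{sec:three}

\subsection{A spectral problem at a rising critical point}

Let $y_c(t)$ be the critical point of $U(t,\cdot)$ with $y_c(0)=y_0$. Put
\[
c=y_c'(0)=-\frac{U_{ty}}{U_{yy}}(0,y_0)>0,\qquad a=\tfrac12U_{yy}(0,y_0),\qquad U_c(t)=U(t,y_c(t)).
\]
For a large integer $k$ with $ka>0$, set $\epsilon=(c/(ka))^{1/3}$ and
\begin{equation}\label{ansatz}
s=\frac{ct}\epsilon,\qquad Z=\frac{y-y_c(t)}\epsilon,\qquad\Phi=e^{ikx-ik\int_0^tU_c}\,\phi(s,Z).
\end{equation}
On such functions, $\partial_t+1$ acts to leading order as multiplication by $-ikU_c(0)\ne0$, and the viscous term has relative size $\epsilon^2$. Taylor's formula gives
\[
L_U\Phi_y=c_1\epsilon^{-5}e^{ikx-ik\int_0^tU_c}\,\mathcal M_\epsilon\phi,\qquad
\mathcal M_\epsilon\sim\sum_{j\ge0}\epsilon^j\mathcal M_j,
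\]
with $c_1\ne0$. The $\mathcal M_j$ are differential operators with polynomial coefficients in $(s,Z)$, and
\[
\mathcal M_0=(\partial_s-\partial_Z+iZ^2)\partial_Z-2iZ .
\]
The remainder after $J$ terms has coefficients bounded by $\epsilon^J$ times a polynomial in $|s|+|Z|$, and the same holds for their derivatives.

For $\kappa>0$, let $\mathcal K$ be the class of smooth functions on $\R$ each of whose derivatives is bounded by $e^{\kappa\min(Z,0)}$ times a polynomial.

\begin{lemma}\label{lem:mode}
There are $\lambda_0$ with $\re\lambda_0=2\kappa>0$ and functions $\phi_j$, polynomial in $s$ with coefficients in $\mathcal K$, such that $e^{\lambda_0s}\sum_j\epsilon^j\phi_j$ is a formal solution of $\mathcal M_\epsilon\phi=0$. The function $\phi_0=\phi_0(Z)$ is not constant.
\end{lemma}

\begin{proof}
On functions $e^{\lambda s}\phi(Z)$, the operator $\mathcal M_0$ acts as
\[
\mathcal M(\lambda)=-\partial_Z^2+Q'\partial_Z-Q'',\qquad Q=\lambda Z+iZ^3/3 .
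\]
Substituting $\phi=e^{Q/2}\chi$, $Z=e^{-i\pi/6}X$ and $\lambda=e^{i\pi/6}b$ turns $\mathcal M(\lambda)\phi=0$ into
\begin{equation}\label{quartic}
-\chi''+\big(\tfrac14(X^2+b)^2-3X\big)\chi=0 .
\end{equation}
For real $b$, the operator in \eqref{quartic} is self-adjoint on $L^2(\R)$ with compact resolvent, and its lowest eigenvalue is continuous in $b$. This eigenvalue is positive for large $b$, since the potential is then positive. It is negative for $b=0$, where the function $e^{-(X-1)^2/2}$ has Rayleigh quotient $\frac12+\frac{19}{16}-3$. Hence it vanishes at some $b_0>0$. We set $\lambda_0=e^{i\pi/6}b_0$.

We use the classical asymptotics for second-order equations with a polynomial potential \cite[Chapter 2]{Si}. For a quartic potential, each of the six Stokes sectors carries a decaying solution that is entire in the parameters. Its asymptotic expansion can be differentiated, and it holds, locally uniformly in the parameters, in all directions at an angle less than $\pi/2$ from the centre of the sector.

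Let $\phi_\pm(Z,\lambda)$ correspond to the solutions of \eqref{quartic} that decay as $X\to\pm\infty$. After normalisation,
\[
\phi_+\sim Z^2\quad\text{as }Z\to+\infty,\qquad\phi_-\sim Z^{-4}e^{Q}\quad\text{as }Z\to-\infty .
\]
On each real half-axis there is a basis of solutions with these two behaviours. So, for $\re\lambda>0$, the functions $\phi_+$ and $e^{-Q}\phi_-$ and all their derivatives are polynomially bounded on $\R$.

Write $\phi_-'\phi_+-\phi_-\phi_+'=\mathcal E(\lambda)e^Q$. The entire function $\mathcal E$ vanishes at $\lambda_0$, and it does not vanish for large real $b$. At $\lambda_0$ the two solutions are proportional, so $\phi_0=\phi_-(\cdot,\lambda_0)$ belongs to $\mathcal K$ and is not constant. Near $\lambda_0$, the formula
\[
\mathcal M(\lambda)^{-1}g=\frac1{\mathcal E(\lambda)}\Big(\phi_+\int_{-\infty}^Z\phi_-e^{-Q}g+\phi_-\int_Z^\infty\phi_+e^{-Q}g\Big)
\]
defines a meromorphic right inverse of $\mathcal M(\lambda)$. It preserves $\mathcal K$, with locally uniform bounds, because $\re\lambda>\kappa$. For $g\in\mathcal K$, the equation $\mathcal M_0\phi=s^le^{\lambda_0s}g$ is therefore solved by
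\[
\phi=\operatorname*{Res}_{\lambda=\lambda_0}\frac{l!\,e^{\lambda s}}{(\lambda-\lambda_0)^{l+1}}\,\mathcal M(\lambda)^{-1}g .
\]
This is $e^{\lambda_0s}$ times a polynomial in $s$ with coefficients in $\mathcal K$. The functions $\phi_j$ are now found by induction on $j$.
\end{proof}

\subsection{Transferring the growth to the velocity field}

Fix $m$. Let $M$ be large, and put $s_1=M\log|k|$ and $Z_1=\log^2|k|$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Define $\Phi^J$ by \eqref{ansatz} with
\[
\phi=\chi(s)\,\chi(Z+Z_1)\,e^{\lambda_0s}\sum_{j<J}\epsilon^j\phi_j ,
\]
and set
\[
w^J=\partial_y\Phi^J,\qquad r=\big(1-\chi(s-s_1)\big)\big(1-\chi(Z-Z_1)\big)L_Uw^J .
\]
There are three contributions to $\|r\|_m$. The cut-off $\chi(s)$ contributes at most $|k|^{C(m)}$, with $C(m)$ independent of $M$ and $J$. The cut-off $\chi(Z+Z_1)$ contributes $O(|k|^{-\infty})$, by the decay in the class $\mathcal K$. The truncation of the series contributes at most $\epsilon^J|k|^{2\kappa M+C(m)}$. Choosing $J$ large in terms of $M$, we obtain $\|r\|_m\le3|k|^{C(m)}$ for large $|k|$.

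Let $w$ be a smooth solution of $L_Uw=\re r$ with zero initial and boundary data, and let $w_ke^{ikx}$ be its $k$-th Fourier mode. Then $\tilde w=2w_ke^{ikx}-w^J$ solves the homogeneous equation, with zero data, in the region
\[
0\le t\le\epsilon s_1/c,\qquad0\le y\le y_0+\epsilon Z_1/2-t .
\]
For fixed $k$, the nonlocal term is a bounded operator that involves only smaller values of $y$. The energy estimate for the pair $(\tilde w,(\partial_t+1)^{-1}\partial_y\tilde w)$, whose waves have speed one, shows that $\tilde w=0$ in this region.

Fix $Z_0$ with $\phi_0'(Z_0)\ne0$. Since $Z_1\gg s_1$, the region contains the point $(s,Z)=(s_1,Z_0)$. At this point $|w^J|\ge|k|^{2\kappa M}$ for large $|k|$. Taking $2\kappa M>C(m)$ and letting $|k|\to\infty$ proves the theorem. \qed

\section{Conclusion and remarks on the remaining cases}\label{sec:four}

Consider shear solutions of \eqref{HP} that are monotone near the wall and at infinity, in the sense of Assumption~\ref{ass}, and whose critical points are non-degenerate, moving, and not stagnation points. For these flows the two theorems give a dichotomy. If every critical point sinks, the nonlinear system is well-posed in a neighbourhood of finite regularity. If one of them rises, the linearised system loses infinitely many derivatives.

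Several questions are not settled here. We do not treat critical points that are degenerate or momentarily at rest relative to the fluid, nor those at which $u=0$, where \cite{DKS2} gives linear ill-posedness for stationary shear flows. Theorem~\ref{thm:rise} is a linear statement about shear flows, although we expect the same instability at every rising critical curve. The outer flow is constant, which keeps $v$ bounded as $y\to\infty$.

Finally, the number of derivatives lost in \eqref{lip} depends on the data, and we have not tried to optimise it. In view of \cite{GD}, no estimate of this kind should be expected to hold uniformly as the relaxation time tends to zero.

\end{document}
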